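# Exact wide-band asymptotics of the semilinear heating rate for log-normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In semilinear response theory the heating rate of a weakly chaotic system is the conductivity of a resistor network in energy space. For the log-normal random matrix model, only hopping estimates of this conductivity have been available. We determine it rigorously, prefactor included, in the limit of a large bandwidth $b$ with sparsity $q=b^{-s}$. Each transition acts in series with two independent resistances whose distribution is universal. The Kubo formula holds for $s<4/3$ and fails for $s>4/3$, and there is a second transition at $s=4$. In both semilinear regimes we find the explicit functional of the driving spectrum that replaces the Kubo integral.

---

Atoms in a nearly integrable trap with a noisy wall gain energy through Fermi-golden-rule transitions. Most of the squared matrix elements $x=|V_{nm}|^2$ are tiny, and the few large ones contribute only to the extent that other transitions feed them. Semilinear response theory (SLRT) [1] accounts for this by replacing the algebraic average of linear response theory (LRT) with a resistor network calculation. Stotland, Cohen and Davidson [2] modeled the elements as independent log-normal variables. For the absorption coefficient they obtained the variable range hopping (VRH) estimate

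$$
G_{\rm SLRT}/G_{\rm LRT}\ \approx\ q\,\exp\Big[2\sqrt{\ln(1/q)\,\ln b}\,\Big]. \tag{1}
$$

Here $q$ is the ratio of the geometric to the algebraic average of $x$, and $b$ is the bandwidth of the driving in units of the level spacing. The VRH scheme was developed further in [3]. It was then improved by the effective range hopping (ERH) procedure of de Leeuw and Cohen [4], in which the rates are capped at a percolation threshold. These are heuristic estimates, supported by numerics.

Below we solve the model for wide bands. We write $q=b^{-s}$, and use $\simeq$ to mean that the ratio of the two sides tends to one as $b\to\infty$. We prove that

$$
\frac{G_{\rm SLRT}}{G_{\rm LRT}}\ \simeq\
\begin{cases}
1, & s<4/3,\\[2pt]
a(s)\,(\ln b)^{-1/2}\;b^{-(3s-4)^2/(16s)}, & 4/3<s\le 4,\\[2pt]
a(s)\,(\ln b)^{-\sqrt s/2}\;b^{-(\sqrt s-1)^2}, & s>4.
\end{cases} \tag{2}
$$

We also determine the amplitude $a(s)$ and the crossover at $s=4/3$. All of this follows from a general formula, Eq. (7), which does not assume log-normal statistics.

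Several ingredients have precedents. Recursions for the conductance of a random tree go back to Stinchcombe [5], and the tree that appears here is of the Poisson weighted type [6]. Grimmett and Kesten [7] showed that the resistance between two sites of a sparse random graph is asymptotically a sum of two independent tree resistances. Removing a single bond is the starting point of effective medium theory [8], which for long-range networks with fixed disorder returns the algebraic average [9]. Faggionato [10] proved Mott's exponential law for Miller–Abrahams networks in two or more dimensions. The additional task here is to pass from local resistances to the bulk conductivity, with its constant, while the disorder diverges and the bond lengths span many scales.

## Outline

We first define the network and state the general formula. We prove it by adding a weak uniform background, solving the resulting problem, and removing the background again. Next we evaluate the formula for the log-normal ensemble. Finally we describe an experimental signature and compare with the LRT, VRH and ERH results.

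## Modeling

The levels are equally spaced and labeled by integers $n$. The line shape of the driving is $F(u)$, where $u=|\omega|/\omega_c$. It is continuous and strictly positive on $[0,1]$, and zero beyond. The rectangular shape of [2] is $F=1$. Up to a common factor, the bond $e=(n,n+r)$ has the conductance

$$
\mathsf g_e=x_e\,\frac{F(r/b)}{r^2},\qquad 1\le r\le b. \tag{3}
$$

The $\ln x_e$ are independent Gaussians with mean zero and variance $\sigma^2=2\ln(1/q)=2sL$, where $L=\ln b$. Angular brackets denote the ensemble average.

For any conductances $c_e$, we place the network on a ring of $N$ sites in a unit field, and set

$$
D_N=\min_\varphi\frac1N\sum_e c_ev_e^2,\qquad v_e=r_e+\nabla_e\varphi,\qquad D=\lim_{N\to\infty}\langle D_N\rangle. \tag{4}
$$

Here $r_e$ is the length of $e$, and $\nabla_e\varphi=\varphi(n+r)-\varphi(n)$. This $D$ is the usual inverse resistivity [a]. The choice $\varphi=0$ gives the Kubo value, which is therefore an upper bound. For Eq. (3) it is $D_{\rm LRT}=b^s\sum_{r=1}^bF(r/b)$, and $G_{\rm SLRT}/G_{\rm LRT}=D/D_{\rm LRT}$.

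## The SLRT calculation

Consider a sequence of networks with independent positive conductances. A bond of length $|r|\le b$ is distributed as $c_r=c_{-r}$, whose law may depend on $b$. Define

$$
f_r(y)=\langle\min(c_r,y)\rangle,\quad \kappa_r=f_r(1),\quad m=\sum_{r\ne0}\kappa_r,\quad Z=\sum_{r>0}r^2\kappa_r. \tag{5}
$$

We assume that there are constants $0<\mu<1$, $\gamma>0$ and $K$ such that, as $b\to\infty$:

* **(H1)** $\sum_{r\neq0}f_r(y)\to y^{1-\mu}/(1-\mu)$ for every $y>0$.
* **(H2)** $f_r(y)\ge\frac12y\kappa_r\min(y^{-\gamma},b^\gamma)$ for $y\le1$, and $f_r(y)\le y^{1-\gamma}\kappa_r$ for $y\ge1$.
* **(H3)** $\kappa_{r'}\le K\kappa_r$ and $r^2\kappa_r\le Kr'^2\kappa_{r'}$ for $1\le r\le r'\le b$.
* **(H4)** $\langle c_r^{\pm4}\rangle\le b^K$.

The $f_r$ are concave, so (H1) may be differentiated: the mean number of bonds at a site that exceed $y$ tends to $y^{-\mu}$. Also $m\to1/(1-\mu)$ and $Z\ge m/2$. Since $f_r(y)\le y$, (H2) gives $\kappa_r\le2b^{-\gamma}$.

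Let $w(c,R)=c/(1+cR)$ be the conductance of $c$ in series with a resistance $R$. Let $\xi_i$ be a Poisson process with mean number $y^{-\mu}$ of points above $y$. Consider the equation in distribution

$$
Y=\sum_iw(\xi_i,1/Y_i), \tag{6}
$$

where the $Y_i$ are independent copies of $Y$.

**Theorem.** *Eq. (6) has a unique strictly positive solution. Let $\mathcal R=1/Y+1/Y'$, where $Y$ and $Y'$ are independent copies of it, independent of the $c_r$. Under (H1)–(H4),*

$$
D\ \simeq\ D_*\equiv\sum_{r=1}^br^2\Big\langle\frac{1}{1/c_r+\mathcal R}\Big\rangle. \tag{7}
$$

We begin with Eq. (6), in the more general form $Y=h+\sum_iw(\xi_i,1/Y_i)$. Here $h\ge0$, and the Poisson intensity is multiplied by $t\in[\frac12,1]$. The sum converges because $\mu<1$. Put $\zeta_p=\pi p/\sin\pi p$, so that

$$\int_0^\infty w(c,R)\,\mu c^{-1-\mu}\,dc=\zeta_\mu R^{\mu-1}.$$

For a positive solution, divide the equation by $Y$ and average. Conditioning a Poisson process on a point at $c$ leaves the other points unchanged. Such a point therefore contributes $\langle Y^{-1}/(c^{-1}+\mathcal R)\rangle$. Symmetrizing in $Y,Y'$ and integrating over $c$ gives a sum rule, the tree analogue of Foster's theorem [11]:

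$$
h\langle1/Y\rangle+\tfrac12t\,\zeta_\mu\langle\mathcal R^\mu\rangle=1. \tag{8}
$$

The left side is strictly monotone in $Y$, so two stochastically ordered positive solutions coincide. Iteration from $Y=\infty$ decreases to a solution that dominates all others. Hence there is at most one positive solution, which we call $Y_{t,h}$.

For $h>0$ this solution exists, and iteration from $Y=h$ increases to it. As $h\downarrow0$ it decreases to a solution with $h=0$, which is positive because Eq. (8) bounds $\langle\mathcal R^\mu\rangle$. By scaling, $Y_{t,0}$ is distributed as $t^{1/\mu}Y$.

For any cutoff $\Lambda$, the equation and Jensen's inequality give

$$\langle\min(Y,\Lambda)\rangle\le h+\frac{\langle\min(Y,\Lambda)\rangle^{1-\mu}}{1-\mu}.$$

Hence $\langle Y_{t,h}\rangle$ is finite. For Eq. (6) we then have $\langle Y\rangle=\zeta_\mu\langle Y^{1-\mu}\rangle$, so $\langle Y\rangle\le\zeta_\mu^{1/\mu}$. We combine this with $1/\mathcal R\le(Y+Y')/4$, with Eq. (8), and with Jensen's inequality. For $0<\beta<1$ the outcome is

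$$
(\zeta_\mu/2)^{(1-\beta)/\mu}\ \le\ A_{\mu,\beta}\equiv\langle\mathcal R^{\beta-1}\rangle\ \le\ (\zeta_\mu^{1/\mu}/2)^{1-\beta}. \tag{9}
$$

Finally, $w(c,R)/\min(c,1)$ lies between $1/(1+R)$ and $1+1/R$. So $D_*/Z$ stays between two positive constants, and it suffices to prove Eq. (7) with an error $o(Z)$.

## Analysis

We introduce an auxiliary network. Each bond is kept with probability $t\in[\frac12,1]$, and otherwise $c_e$ is set to zero. In parallel with each bond we add a deterministic *background* conductance $\varepsilon\kappa_e$, where $\kappa_e=\kappa_{r_e}$ and $0<\varepsilon\le1$. The mean conductivity is denoted by $D(t,\varepsilon)$.

We write $\mathrm{Av}[X_e]=N^{-1}\sum_e\langle X_e\rangle$, and always take $N\to\infty$ first. The symbol $o(\cdot)$ refers to $b\to\infty$ with the auxiliary parameters fixed, and is uniform in the bonds. Constants $K$ do not depend on $b$ or on these parameters. We use the variational principles for potentials and for flows [11].

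Let $j_e=c_ev_e$ be the current at the minimum of Eq. (4). Current conservation, together with $\sum_n[\varphi(n+r)-\varphi(n)]=0$, gives

$$
D(t,\varepsilon)=\varepsilon Z+\mathrm{Av}[\,r_ej_e\,]. \tag{10}
$$

Let $v_e^0$ and $R_e$ be the voltage and the effective resistance across $e$ when $c_e$ is set to zero. Both are independent of $c_e$. Restoring the bond is a rank-one change, so

$$
v_e=\frac{v_e^0}{1+c_eR_e},\qquad j_e=w(c_e,R_e)\,v_e^0, \tag{11}
$$

and $ND_N$ increases by $w(c_e,R_e)(v^0_e)^2$.

### The background

Let $R_\kappa(r)$ be the resistance between sites $0$ and $r$ in the network $\kappa$ alone. We claim that for every fixed $K'$,

$$
R_\kappa(r)=2/m+o(1)\qquad\text{uniformly for }0<|r|\le K'b. \tag{12}
$$

Thus the background acts as a common ground, attached to each site by the conductance $\varepsilon m$. In particular $R_e\le K/\varepsilon$ in every realization.

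With $\lambda(k)=\sum_{r\ne0}\kappa_r(1-\cos kr)$ we have

$$
R_\kappa(r)-\frac2m=\frac1\pi\int_{-\pi}^{\pi}(1-\cos kr)\,\frac{m-\lambda}{m\lambda}\,dk .
$$

Parseval's identity gives $\int(m-\lambda)^2dk=2\pi\sum\kappa_r^2\le Kb^{-\gamma}$. Hence the region $\lambda\ge m/2$ contributes $o(1)$, and its complement has measure at most $Kb^{-\gamma}$. It remains to bound $\int\min(1,k^2b^2)\,dk/\lambda$ over that complement.

By (H3), $\lambda(k)\ge K^{-1}\ell\kappa_\ell\min(1,k^2\ell^2)$ for every $\ell\le b$. Let $\ell_1$ maximize $\ell\kappa_\ell$. Since $\sum_{r>0}\kappa_r=m/2$, we have $\ell_1\kappa_{\ell_1}\ge1/(KL)$. Therefore $U\equiv\ell_1^2\kappa_{\ell_1}\ge b^\gamma/(KL^2)$. The choices $\ell=\ell_1$, $\ell=\lceil1/|k|\rceil$ and $\ell=b$ give, by (H3) again,

$$
K\lambda(k)\ \ge\
\begin{cases}1/L,&|k|\ge1/\ell_1,\\ |k|\,U,&1/b\le|k|\le1/\ell_1,\\ k^2b\,U,&|k|\le1/b.\end{cases}
$$

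The integral is thus at most $K(Lb^{-\gamma}+L/U)$, which tends to zero. This proves Eq. (12).

### The largest bonds

Fix $M_0\ge1$ such that, for large $b$, the mean number of bonds at a site with $c_e>M_0$ is at most $1/2$. Call these bonds *strong*. We claim that for $M\ge M_0$,

$$
\big|\mathrm{Av}[\,r_ej_e\mathbf 1(c_e>M)\,]\big|^2\le D(t,\varepsilon)\,\big(KM^{-\gamma}+o(1)\big)Z. \tag{13}
$$

A cluster $\Gamma$ of strong bonds is dominated by a subcritical branching process. Its size has uniformly bounded moments, also when we condition on the value of one of its bonds. Under the same conditioning it contains a cycle with probability at most $\langle|\Gamma|^2\rangle\max_r\kappa_r=o(1)$. Clusters that wind around the ring are exponentially rare in $N$, and by (H4) they do not contribute as $N\to\infty$.

Define a function $\psi$ on each cluster, vanishing at one of its sites:

* If $\Gamma$ is a tree, set $\nabla_e\psi=-r_e$ on its bonds with $c_e>M$, and $\nabla_e\psi=0$ on its other bonds.
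* If $\Gamma$ has a cycle, set $\nabla_e\psi=-r_e$ on all its bonds. This is consistent because the displacements around a cycle sum to zero.

Call a strong bond *marked* if $\nabla_e\psi=-r_e$. By (H2), $\mathrm{Prob}(c_r>M)\le M^{-\gamma}\kappa_r$.

Current conservation lets us add $\nabla\psi$ to the field $r_e\mathbf 1(c_e>M)$ in Eq. (13), provided that we include the background bonds, on which that field is zero. By the Cauchy–Schwarz inequality it is enough to bound the energy of the modified field.

On strong bonds the modified field vanishes, except on marked bonds with $c_e\le M$. These lie in clusters with cycles, and contribute $M\,o(Z)$.

For the remaining bonds and the background we use $(\nabla\psi)^2\le2\psi(n)^2+2\psi(n')^2$. Given the strong bonds, the mean total of the other conductances at a site is at most $K$. Moreover

$$\sum_{n\in\Gamma}\psi(n)^2\le|\Gamma|^2\sum_{e\in\Gamma\ \rm marked}r_e^2.$$

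These bonds therefore contribute at most $(KM^{-\gamma}+o(1))Z$, which proves Eq. (13).

Now take $M=M_0$. The bonds with $c_e\le M_0$ contribute at most $[D(t,\varepsilon)M_0Z]^{1/2}$ to Eq. (10), so $D(t,\varepsilon)\le KZ$. The background carries part of this energy, and consequently

$$
\mathrm{Av}[\kappa_ev_e^2],\quad\mathrm{Av}[\kappa_e(\nabla_e\varphi)^2],\quad\mathrm{Av}[\kappa_e(v_e^0)^2]\ \ \le\ KZ/\varepsilon. \tag{14}
$$

For the last bound we used $v_e^2\ge(v_e^0)^2(1+Kc_e/\varepsilon)^{-2}$. The second factor is independent of the first, and its mean tends to one.

### Local resistances

Fix a depth $d$ and a threshold $\delta>0$. Explore $d$ generations from site $n$ along bonds with $c_e>\delta$. Each individual bond passes this threshold with probability $o(1)$, while the total intensity converges by (H1).

Hence the explorations from up to four distinct sites meet, or close a cycle, with probability $o(1)$. They converge in distribution to independent trees generated by the Poisson points $\xi_i>\delta$. The convergence is uniform in the positions of the sites.

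Attach every site of the tree of $n$ to a fictitious ground by the conductance $\varepsilon m$. Let $\rho_n\le1/(\varepsilon m)$ be the resistance from $n$ to the ground. Let $\rho_n^-$ be the same resistance when generation $d$ is grounded directly. Set both to zero if the exploration is not a tree. Suppose that the two ends of $e=(n,n')$ have disjoint trees that are not joined by a bond above $\delta$.

*Upper bound on $R_e$.* Send a unit current through the tree of $n$, and draw it from the tree of $n'$. The currents $i(z)$ into the fictitious ground satisfy $\sum i=0$ and $\sum|i|=2$. Route them through the actual background. By Eq. (12) the cost is

$$
-\frac1{2\varepsilon}\sum_{z\ne z'}i(z)i(z')R_\kappa(z-z')=\frac1{\varepsilon m}\sum_zi(z)^2+o(1).
$$

Thus $R_e\le\rho_n+\rho_{n'}+o(1)$.

*Lower bound on $R_e$.* For any potential $V$, the resistance $R_e$ is at least $2[V(n)-V(n')]$ minus the energy of $V$. Take the difference of the unit-current potentials that define $\rho_n^-$ and $\rho_{n'}^-$, extended by zero. Then $\sum|V|\le2/(\varepsilon m)$, so the background energy is $\varepsilon m\sum V^2+o(1)$. By (H1), the bonds with $c_e\le\delta$ add an energy $\mathcal E$ whose mean is at most $K\delta^{1-\mu}/\varepsilon^2$. Thus $R_e\ge\rho_n^-+\rho_{n'}^--\mathcal E-o(1)$.

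Let $b\to\infty$ and then $\delta\to0$. The variables $1/\rho_n$ and $1/\rho_n^-$ become the $d$-th iterates of the tree equation with $h=\varepsilon/(1-\mu)$, started from $h$ and from $\infty$ respectively. Both iterations converge to $Y_{t,h}$. Given $\eta>0$, we can therefore choose $d$ and then $\delta$ so that for large $b$

$$
\big\langle\min(1,|R_e-\rho_n-\rho_{n'}|)^2\big\rangle\le\eta^2. \tag{15}
$$

We can also arrange that the limiting variable of $\rho_n$ differs from $1/Y_{t,h}$ by at most $\eta$ in mean absolute value.

### The conductivity with a background

Define $W_r(R)=t\langle w(c_r,R)\mathbf 1(c_r\le M)\rangle$. It obeys $W_r\le M\kappa_r$ and $|W_r'|\le M^2\kappa_r$. By Eq. (11), the bonds with $c_e\le M$ contribute $\mathrm{Av}[r_eW_r(R_e)v_e^0]$ to Eq. (10).

We make two replacements, and bound each error by the Cauchy–Schwarz inequality and Eq. (14). Replacing $v_e^0$ by $v_e$ costs $o(Z)$, because $|v_e^0-v_e|\le|v_e^0|\min(1,Kc_e/\varepsilon)$. Replacing $R_e$ by $\rho_n+\rho_{n+r}$ costs at most $KM^2\eta Z/\sqrt\varepsilon$, by Eq. (15). We are left with

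$$
\mathrm{Av}[\,r_eP_e\,]+\mathrm{Av}[\,P_e\nabla_e\varphi\,],\qquad P_e=rW_r(\rho_n+\rho_{n+r}). \tag{16}
$$

The second term involves the nonlocal potential $\varphi$. To show that it is $o(Z)$, split $\varphi=\bar\varphi+\varphi'$, where $\bar\varphi(n)=\sum_{z\ne0}\kappa_z\varphi(n+z)/m$.

For $\varphi'$, Jensen's inequality and Eq. (14) give $\langle\varphi'^2\rangle\le KZ/\varepsilon$. Summation by parts turns its contribution into $-\langle\varphi'(0)Q\rangle$, where

$$
Q=\sum_{r\ne0}r\,W_r(\rho_0+\rho_r).
$$

In $\langle Q^2\rangle$, the diagonal terms total at most $M^2\sum r^2\kappa_r^2=o(Z)$. In the other terms we replace $\rho_0,\rho_r,\rho_{r'}$ by independent copies of the limiting variable. The functions $W_r/\kappa_r$ are uniformly bounded and Lipschitz, so the total error is $o(1)(\sum|r|\kappa_r)^2=o(Z)$. We restore the diagonal at a further cost $o(Z)$, and the resulting sum vanishes by the symmetry $r\to-r$. Thus $\langle Q^2\rangle=o(Z)$, and $\varphi'$ contributes $o(Z)$.

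For $\bar\varphi$, we move the smoothing onto $P$:

$$
\mathrm{Av}[P_e\nabla_e\bar\varphi]=\mathrm{Av}\big[(\bar P_e-\langle P_e\rangle)\nabla_e\varphi\big].
$$

Here $\bar P_e$ is the average of the translates of $P_e$ with weights $\kappa_z/m$. The subtraction is allowed because $\langle P_e\rangle$ depends only on $r$. Two translates with four distinct endpoints have covariance $o(r^2\kappa_r^2)$, and the other pairs have total weight $o(1)$. So $\bar P_e$ has variance $o(r^2\kappa_r^2)$, and by Eq. (14) this contribution is also $o(Z)$.

The first term of Eq. (16) is evaluated with the limiting distribution of the $\rho_n$. We let $\eta\to0$ and then $M\to\infty$. In the network, the cutoff $M$ is removed by Eq. (13). In the resulting formula its effect is at most $M^{-\gamma}\langle Y_{t,h}\rangle Z$. With $\mathcal R_{t,h}=1/Y_{t,h}+1/Y'_{t,h}$, we obtain

$$
D(t,\varepsilon)=\varepsilon Z+t\sum_{r>0}r^2\langle w(c_r,\mathcal R_{t,h})\rangle+o(Z). \tag{17}
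$$

### Removing the background

For the upper bound we use $D\le D(1,\varepsilon)$. If $R'\le R$, then

$$
0\le w(c,R')-w(c,R)\le\min(c,1)\,(1+1/R')\,(1-R'/R).
$$

By dominated convergence, the sum in Eq. (17) at $t=1$ exceeds $D_*$ by a fraction of $Z$ that vanishes with $\varepsilon$. Hence $D\le D_*+o(Z)$.

For the lower bound we must exclude the possibility that the background bridges bottlenecks of the true network. We show that it can be traded for a small increase of $t$, comparing two derivatives in the manner of Aizenman and Grimmett [12]. By Eq. (11),

$$
\partial_\varepsilon D=\mathrm{Av}[\kappa_ev_e^2]\le\mathrm{Av}[\kappa_e(v_e^0)^2],\qquad
\partial_tD=\mathrm{Av}[w(c_e,R_e)(v_e^0)^2].
$$

In the second formula $c_e$ has its original, undiluted distribution, and is independent of $R_e$ and $v_e^0$. Since $R_e\le K/\varepsilon$ in every realization, $w(c_e,R_e)\ge\min(c_e,\varepsilon)/K$. Then (H2) yields

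$$
\partial_\varepsilon D\ \le\ K\,\frac{\varepsilon^\gamma+b^{-\gamma}}{\varepsilon}\ \partial_tD. \tag{18}
$$

Lower $\varepsilon$ to $\varepsilon_1=\exp(-b^{\gamma/2})$, while raising $t$ at the rate given by the coefficient in Eq. (18). The conductivity does not decrease along this path. The total change of $t$ is at most $K(\varepsilon^\gamma/\gamma+b^{-\gamma/2})$. So for small $\varepsilon$ and large $b$,

$$
D(1-\tau,\varepsilon)\le D(1,\varepsilon_1),\qquad\tau=K\varepsilon^\gamma. \tag{19}
$$

To remove the remaining $\varepsilon_1$, use the minimizer of the true network as a trial potential. Unroll the ring, so that the potential is $n+\varphi(n)$. The current through any cut that separates the two ends is $D_N$. Across a level set of the potential all currents have the same sign, so $|v_e|\le D_N/c_e$. By (H4) and Hölder's inequality,

$$
D(1,\varepsilon_1)-D\le\varepsilon_1\mathrm{Av}[\kappa_eD_N^2/c_e^2]\le\varepsilon_1b^K=o(Z).
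$$

We combine this with Eqs. (17) and (19), and with $Y_{t,h}\ge Y_{t,0}$. The result is $D\ge(1-\tau)^{1+1/\mu}D_*-o(Z)$. Letting $\varepsilon\to0$ completes the proof of the theorem. ∎

## RMT modeling

We apply the theorem to $c_e=\mathsf g_e/C$, with the scale $C$ chosen so that (H1) holds. We need one property of the log-normal tail. If $\ln T/\sigma^2\to\beta>0$, then for every $y>0$

$$
\frac{\mathrm{Prob}(x>yT)}{\mathrm{Prob}(x>T)}\to y^{-\beta},\qquad
\frac{\mathrm{Prob}(x>yT)}{\mathrm{Prob}(x>T)}\le y^{-\beta_b}, \tag{20}
$$

where $\beta_b\to\beta$ does not depend on $y$. The inequality is the tangent bound for the concave logarithm of the Gaussian tail. It justifies dominated convergence below.

**The scale for $s\le4$.** Take

$$
\mu=\tfrac12,\qquad C=4\theta^2F(0)\,b^{s/2}, \tag{21}
$$

with $\theta=1$ for $s<4$ and $\theta=\frac12$ for $s=4$. Put $\ell=\sqrt{xF(0)/C}$, so that $\langle\ell\rangle=1/(2\theta)$. The quantity

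$$
\frac1\ell\sum_{r=1}^b\min\Big(\frac{\ell^2F(r/b)}{r^2F(0)},\,y\Big)
$$

is bounded by $K\sqrt y$. It tends to $2\sqrt y$ when $1\ll\ell\ll b$, and to zero when $\ell\gg b$.

Under the distribution weighted by $\ell$, the variable $\ln\ell$ is Gaussian, with mean $sL/4+O(1)$ and variance $sL/2$. The two ranges therefore have limiting weights $\theta$ and $1-\theta$. Counting both signs of $r$ gives $\sum f_r(y)\to4\sqrt y\,\theta\langle\ell\rangle=2\sqrt y$, which is (H1).

**The scale for $s>4$.** Define $x_b$ by $2b\,\mathrm{Prob}(x>x_b)=1$. The Gaussian tail expansion gives $x_b\simeq b^{2\sqrt s}(\pi L)^{-\sqrt s/2}$. Take

$$
\mu=\frac1{\sqrt s},\qquad C=\frac{x_bI^{1/\mu}}{b^2},\qquad I=\int_0^1F(u)^\mu u^{-2\mu}du. \tag{22}
$$

The integral converges because $\mu<\frac12$. Eq. (20) gives $\sum_{r\ne0}\mathrm{Prob}(c_r>y)\to y^{-\mu}$, and integration over $y$ gives (H1).

**The other hypotheses.** For constant $F$, the sequence $\kappa_r$ decreases and $r^2\kappa_r$ increases. Since $F$ is bounded above and below, (H3) follows. (H4) follows from $\langle x^p\rangle=b^{sp^2}$.

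In both cases $C$ grows as a positive power of $b$. Using $\kappa_r\le\langle c_r^p\rangle$ with a small $p>0$, we get $\kappa_r\le b^{-\gamma_0}$ for some $\gamma_0>0$.

The function $\chi(z)=\ln[e^{-z}f_r(e^z)]$ is concave, because a convolution of log-concave functions is log-concave. The median of $c_r$ is at least $b^{-K}$, so $\chi\ge-\ln2$ for $z\le-KL$. Also $\chi(0)\le-\gamma_0L$. The chord over $[-KL,0]$ thus has slope at most $-\gamma$, for some constant $0<\gamma\le\gamma_0$. The function lies above the chord on this interval, and below its continuation for $z>0$. These bounds are (H2).

**Evaluation.** Put $T=Cb^2$ and $u=r/b$. In the original units Eq. (7) reads

$$
D\simeq\sum_{r=1}^b\Big\langle\frac{xF(u)}{1+xF(u)\,\mathcal R/(Tu^2)}\Big\rangle. \tag{23}
$$

Under the distribution weighted by $x$, the variable $\ln x$ has mean $\sigma^2$ and variance $\sigma^2$. On the diverging scale $\sigma$, the denominator acts as a step at $\ln x=\ln T$. With $\Phi$ the standard normal distribution function, we get for $s<4$

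$$
\frac{G_{\rm SLRT}}{G_{\rm LRT}}=\Phi\Big((4-3s)\sqrt{\frac{\ln b}{8s}}\,\Big)+o(1). \tag{24}
$$

The verification of the hypotheses is unchanged if $s$ tends to $4/3$ with $b$. So Eq. (24) gives both the first line of Eq. (2) and the whole crossover.

For $s>4/3$ the exponent $\beta=\lim\ln T/\sigma^2$ is less than one:

$$
\beta=\frac1s+\frac14\quad(s\le4),\qquad\beta=\frac1{\sqrt s}\quad(s>4).
$$

Insert Eq. (20) into $\langle w(c_r,R)\rangle=\int_0^\infty\mathrm{Prob}(c_r>y)(1+yR)^{-2}dy$, and use $\int_0^\infty y^{-\beta}(1+yR)^{-2}dy=\zeta_\beta R^{\beta-1}$. This gives

$$
D\simeq b\,T\,\mathrm{Prob}(x>T)\;\zeta_\beta A_{\mu,\beta}J_\beta,\qquad J_\beta=\int_0^1F(u)^\beta u^{2-2\beta}du.
$$

We divide by $D_{\rm LRT}\simeq b^{1+s}J_1$ and expand the Gaussian tail. For $4/3<s\le4$,

$$
\frac{G_{\rm SLRT}}{G_{\rm LRT}}\simeq\frac{\pi A_{1/2,\beta}}{\sin\pi\beta}\;\frac{[4\theta^2F(0)]^{1-\beta}J_\beta}{J_1}\;\frac{b^{-(3s-4)^2/(16s)}}{\sqrt{4\pi s\ln b}}. \tag{25}
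$$

For $s>4$ we have $\mathrm{Prob}(x>T)\simeq1/(2bI)$, and

$$
\frac{G_{\rm SLRT}}{G_{\rm LRT}}\simeq\frac{\zeta_\mu A_{\mu,\mu}}2\;\frac{I^{\sqrt s-1}J_\mu}{J_1}\;\frac{b^{-(\sqrt s-1)^2}}{(\pi\ln b)^{\sqrt s/2}}. \tag{26}
$$

This establishes Eq. (2). The numbers $A_{\mu,\beta}$ are fixed by Eq. (6), although we have no closed form for them. The one in Eq. (25) lies between $(\pi^2/16)^{1-\beta}$ and $(\pi^2/8)^{1-\beta}$, by Eq. (9). These bounds differ by a factor of at most $\sqrt2$.

## Experiment

For $4/3<s<4$, two frequency scales play different roles. Energy is transported by rare jumps of order $b$ levels. These jumps are fed by a network of much shorter transitions, of about $b^{s/4}$ levels. Accordingly, Eq. (25) says that the heating rate depends on the power spectrum $\tilde S(\omega)$ of the wall velocity as

$$
\dot E\ \propto\ \tilde S(0)^{1-\beta}\int_0^{\omega_c}\tilde S(\omega)^\beta\,\omega^{2-2\beta}\,d\omega. \tag{27}
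$$

This suggests a test. Add a weak source that is narrow compared with $\omega_c$ but covers the short transitions. If it multiplies $\tilde S(0)$ by $\Lambda$, it multiplies the heating rate by $\Lambda^{3/4-1/s}$, while leaving the Kubo integral almost unchanged. For $s>4$ the two scales merge, and this sensitivity disappears.

The cold atom example of [2] has $b\sim10^3$ and $q\sim10^{-5}$, and a hundredfold suppression was anticipated there. These values give $s=5/3$, and the argument of $\Phi$ in Eq. (24) is about $-0.7$. They lie inside the crossover, which suggests a much milder suppression for an untextured matrix. This last remark is an extrapolation, since we have not bounded the error at finite $b$.

## SLRT vs LRT and the hopping estimates

A sum of $b$ log-normal variables ceases to self-average at $s=1$ [13]. The Kubo formula survives beyond that point, up to $s=4/3$, because the factor $1/r^2$ in Eq. (3) strengthens the short bonds that feed the long ones. It also holds for every weaker disorder, including fixed $q$. Indeed $D_N$ is concave in the conductances, so $G_{\rm SLRT}/G_{\rm LRT}$ cannot increase with $\sigma$.

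The VRH estimate, Eq. (1), equals $b^{1-(\sqrt s-1)^2}$. Taken literally, it exceeds the Kubo bound for every $0<s<4$. Normalizing the line shape supplies a factor $1/b$. With that factor the exponent is correct for $s\ge4$. For $1<s<4$ the estimate is then too small by a power of $b$.

To compare with ERH, let $B$ be an independent variable with $\mathrm{Prob}(B>y)=(1+y)^{-2}$. Then $w(c,R)=\langle\min(c,B/R)\rangle$, and Eq. (7) becomes

$$
D\simeq\sum_{r=1}^br^2\big\langle\min(\mathsf g_r,\ CB/\mathcal R)\big\rangle. \tag{28}
$$

The prescription of [4] has this form with a deterministic cap, chosen so that on average $n_c$ bonds per site exceed it. That cap is asymptotically $Cn_c^{-1/\mu}$. Our theorem therefore proves that ERH, when applied to this ensemble, gives the correct order of magnitude.

It does not give the correct amplitude. For $s>4/3$,

$$D/D_{\rm ERH}\to\big\langle(n_c^{1/\mu}B/\mathcal R)^{1-\beta}\big\rangle.$$

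Throughout $4/3<s\le4$ the distribution of $B/\mathcal R$ is the same, and its $p$-norm increases strictly with $p=1-\beta$. A given $n_c$ is thus exact for at most one $s$ in this range.

## Conclusions

The wide-band conductivity of the sparse network is obtained by putting each bond in series with two independent tree resistances. For log-normal matrices this locates the breakdown of linear response at $q=b^{-4/3}$ and a second transition at $q=b^{-4}$. It gives the heating rate with relative error tending to zero, and with no adjustable parameter.

The results concern the random matrix model with independent elements and equally spaced levels. They do not cover the textures found in billiards of large aspect ratio [2], or a sparsity $q$ smaller than every power of $b$.
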